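# A first-moment proof of universal secure multiplex network coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto and Hayashi proved that a random invertible linear precoder gives a universal secure multiplex network code, even for dependent and non-uniform messages. We give a short, self-contained proof. Using only $\ln y\le y-1$, we bound the leakage of each fixed precoder by an affine function of its collision probability. Linearity of expectation and Markov's inequality finish the proof. The same bound recovers their block-length estimate and sharpens their estimate of the leakage beyond the secrecy threshold.

## 1. The theorem

Fix a prime power $q$ and positive integers $n,T$. Entropies are in nats. A source sends $n$ packets of $m$ symbols each. We identify $V=\mathbb F_q^{mn}$ with the space of $n\times m$ matrices, one packet per row.

The source holds $S=(S_1,\dots,S_{T+1})\in V$, where $S_i\in\mathbb F_q^{k_i}$ and $\sum_i k_i=mn$. The first $T$ components are messages, and the last, which may be empty, is auxiliary randomness. The components may be dependent and non-uniform. For nonempty $J\subseteq\{1,\dots,T\}$, put

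$$
S_J=(S_i)_{i\in J},\qquad k_J=\sum_{i\in J}k_i,\qquad p_J(s)=\Pr[S=s\mid S_J=s_J].
$$

As in [1, Eq. (12)], we assume that there are constants $0<\rho\le1$ and $\delta\ge0$ such that, for all $J$ and all large $m$,

$$
\mathbb E\,[p_J(S)^\rho]\le q^{-\rho h_J},\qquad\text{where } h_J=mn-k_J-m\delta. \tag{1}
$$

This says that the remaining components have conditional Rényi entropy of order $1+\rho$ at least $h_J\ln q$, given $S_J$.

A precoder $L$ is drawn uniformly from $\mathrm{GL}(V)$, independently of $S$, and made public. If $L=\ell$, the source sends $\ell(S)$. A receiver who recovers the packets decodes by applying $\ell^{-1}$.

Whatever the linear network code, an eavesdropper on $\mu$ links sees the matrix product $A\,\ell(S)$ for some $A\in\mathbb F_q^{\mu\times n}$. We take $1\le\mu\le n$, since $\mu=0$ is trivial. Her information about $S_J$ is

$$
\Lambda_\ell(J,A)=I\bigl(S_J;\,A\,\ell(S)\bigr).
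$$

Call $h_J-m\mu$ the *margin* of the pair $(J,A)$.

**Theorem 1** (Matsumoto and Hayashi [1, Theorem 7]). *Fix the rates $k_i/m$ and assume (1). For all $\epsilon_p,\epsilon_I>0$ and all sufficiently large $m$, with probability at least $1-\epsilon_p$,*

$$
\Lambda_L(J,A)\le\epsilon_I\quad\text{simultaneously for all pairs }(J,A)\text{ of positive margin.}
$$

This is the property called universal $(\epsilon_I,\,k_{T+1}/m-\delta)$-security in [1]. Positive margin is condition (14) there. Section 5 discusses a misprint in the definition in [1] and the role of fixed rates.

## 2. Previous proofs and what is new

Precoding for secrecy goes back to Cai and Yeung [2]. The security notion combines those of Harada and Yamamoto [3] and Silva and Kschischang [4]. Kurihara, Matsumoto and Uyematsu [5] give a deterministic construction, but, as noted in [1], it does not ensure vanishing leakage for dependent or non-uniform messages.

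**The published proof.** The proof in [1] rests on a strengthened privacy amplification theorem, which bounds $\mathbb E_L e^{\rho\Lambda_L}$. It estimates a Rényi moment of the eavesdropper's view, then returns to Shannon entropy through a log-convexity computation. Orbit counting shows that the precoder gives a two-universal hash family in the sense of Carter and Wegman [6]. Markov's inequality and a union bound complete the proof.

**The shortest route I know from the literature.** For Theorem 1, one can instead use Hayashi's bound on the mean leakage [7, Theorem 1]. Its case $\rho=1$ is due to Bennett, Brassard, Crépeau and Maurer [8]. The shortest proof of that bound I know is the classical case of an argument of Hayashi, presented by Renes [9, Appendix B] and, with a better constant, by Cheng et al. [10, Proposition 3.2]. It moves the average over the hash inside a logarithm by Jensen's inequality. It then applies $\ln(1+a)\le a^\rho/\rho$, which is derived from subadditivity of $a^\rho$, or from Young's inequality and an integration.

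**What is new.** Both routes pass the average over $L$ through a nonlinear function. Here that step disappears. Inequality (2) below applies the exponent $\rho$ only to the term that does not depend on the precoder, and leaves the other term linear. The result is a deterministic bound for each individual precoder, Lemma 2, which I have not seen stated before.

| Ingredient | [1] | Via [9, 10] | Here |
|---|---|---|---|
| Rényi moment of the eavesdropper's view, and conversion to Shannon entropy | yes | no | no |
| Jensen's inequality over the precoder | twice | once | no |
| Subadditivity of $a^\rho$, or Young's inequality | yes | yes | no |

The separation of self-collisions from other collisions is classical [7, 8], and the collision estimate and union bound are common to all three proofs. The averaged inequality (5) is Hayashi's; only its derivation is new.

Lemma 2 also controls the leakage beyond the secrecy threshold (Section 4). That was the stated reason for strengthening the privacy amplification theorem in [1], so one elementary lemma now covers both regimes.

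## 3. The proof

For $a>0$, $x\ge0$ and $0<\rho\le1$,

$$
\ln(a+x)\le \frac{a^\rho}{\rho}+x-1. \tag{2}
$$

Indeed, if $a\le1$, then $\ln(a+x)\le a+x-1$ and $a\le a^\rho/\rho$. If $a>1$, then

$$
\ln(a+x)=\frac{\ln (a^\rho)}{\rho}+\ln\Bigl(1+\frac xa\Bigr)\le\frac{a^\rho-1}{\rho}+\frac xa\le\frac{a^\rho}{\rho}-1+x.
$$

**Lemma 2.** *Let $S$ take finitely many values, and let $U=u(S)$ and $Z=f(S)$. For $s$ in the support of $S$, put*

$$
p(s)=\Pr[S=s\mid U=u(s)],\qquad c(s)=\Pr[S\ne s,\ Z=f(s)\mid U=u(s)].
$$

*Then, for every $t>0$,*

$$
\ln t-H(Z\mid U)\le \frac{t^\rho}{\rho}\,\mathbb E[p(S)^\rho]+t\,\mathbb E[c(S)]-1. \tag{3}
$$

*Proof.* Since $p(s)+c(s)=\Pr[Z=f(s)\mid U=u(s)]$, the left side equals $\mathbb E\ln\bigl(t\,p(S)+t\,c(S)\bigr)$. Apply (2). ∎

**Proof of Theorem 1.** Fix a pair $(J,A)$ of margin at least $g$. Let $M\le q^{m\mu}$ be the size of the image of the linear map $X\mapsto AX$ on $V$.

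Apply Lemma 2 with $U=S_J$, $Z=A\,\ell(S)$ and $t=M$, writing $c_\ell$ for $c$. Since $H(Z)\le\ln M$, assumption (1) gives, for every $\ell$,

$$
\Lambda_\ell(J,A)\le\ln M-H(Z\mid U)\le\frac{q^{-\rho g}}{\rho}+M\,\mathbb E_S[c_\ell(S)]-1. \tag{4}
$$

For $s'\ne s$, the vector $L(s'-s)$ is uniform on $V\setminus\{0\}$, because $\mathrm{GL}(V)$ acts transitively on that set. The kernel of $X\mapsto AX$ has $|V|/M$ elements, so

$$
\Pr_L[A\,L(s')=A\,L(s)]=\frac{|V|/M-1}{|V|-1}\le\frac1M.
$$

Summing over $s'\ne s$ with weights $\Pr[S=s'\mid S_J=s_J]$ gives $\mathbb E_L[c_L(s)]\le1/M$. Averaging (4) therefore yields

$$
\mathbb E_L\,\Lambda_L(J,A)\le q^{-\rho g}/\rho. \tag{5}
$$

There are at most $K=2^Tn\,q^{n^2}$ pairs $(J,A)$, whatever the value of $m$. Since $\Lambda_L\ge0$, Markov's inequality and the union bound give

$$
\Pr_L\bigl[\Lambda_L(J,A)>\epsilon_I\text{ for some pair of margin at least }g\bigr]\le\frac{K\,q^{-\rho g}}{\rho\,\epsilon_I}. \tag{6}
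$$

At fixed rates, each margin is $m$ times one of finitely many constants. Every positive margin is thus at least $\gamma m$ for a fixed $\gamma>0$. With $g=\gamma m$, the right side of (6) tends to zero. ∎

Inequality (6) holds for every $m$ at which (1) holds. So it also covers arbitrary lengths $k_i(m)$ and margins that tend to infinity arbitrarily slowly.

## 4. The accompanying estimates

This section is not needed for Theorem 1. It shows that the shorter proof also gives the quantitative conclusions that accompany it in [1]. Assume (1) and $0<\epsilon_p<1$.

### Block length

Matrices $A$ with the same row space give views that determine each other. So it suffices to keep one matrix of full row rank for each nonzero subspace of $\mathbb F_q^n$. This replacement can only increase the margin. The number of subspaces of dimension $r$ is

$$
\prod_{j=1}^r\frac{q^{n-r+j}-1}{q^j-1}\le q^{r(n-r+1)}\le q^{(n+1)^2/4},
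$$

where we used $q^j-1\ge q^{j-1}$. As in [1], we may therefore replace $K$ by

$$
K_0=(2^T-1)\,n\,q^{(n+1)^2/4}.
$$

Let $\epsilon_\mu>0$. By (6), with probability at least $1-\epsilon_p$, all pairs of margin at least $m\epsilon_\mu$ leak at most $\epsilon_I$, provided

$$
m\ge\frac{(n+1)^2/4+\log_q\bigl(n(2^T-1)\bigr)-\log_q(\rho\,\epsilon_p\epsilon_I)}{\rho\,\epsilon_\mu}.
$$

This is [1, Proposition 11], with $n$ in place of $2n$ inside the logarithm.

### Leakage beyond the threshold

**Proposition 3.** *With probability at least $1-\epsilon_p$, every pair $(J,A)$, of any margin, satisfies*

$$
\Lambda_L(J,A)\le\max\Bigl\{(m\mu-h_J)\ln q,\ \ln\frac{K_0}{\epsilon_p}\Bigr\}+\frac1\rho.
$$

*Proof.* Put $C=K_0/\epsilon_p$. For each pair, the random variable $M\,\mathbb E_S[c_L(S)]$ is nonnegative and has mean at most $1$. It depends on $A$ only through the row space. By Markov's inequality and the union bound, all these variables are at most $C$ with probability at least $1-\epsilon_p$.

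On that event, apply Lemma 2 with $t=\min\{q^{h_J},M/C\}$. The right side of (3) is at most $1/\rho$. Hence $\Lambda_L(J,A)\le\ln(M/t)+1/\rho$, and $M\le q^{m\mu}$ gives the claim. ∎

For $m\mu\ge h_J$, the corresponding bound from [1, Eqs. (8), (11), (12)] is

$$
(m\mu-h_J)\ln q+\frac1\rho\ln\frac{2K_0}{\epsilon_p}+\frac1\rho.
$$

Proposition 3 gives the same leakage rate with a smaller additive term. At fixed rates with negative margin, that term is just $1/\rho$ for all large $m$.

### Uniform messages and smaller ensembles

If $S$ is uniform on $V$, then $S_J$, $Z$ and $(S_J,Z)$ are each uniform on a vector space. So $\Lambda_\ell(J,A)$ is an integer multiple of $\ln q$, and choosing $\epsilon_I<\ln q$ gives exactly zero leakage. This recovers the perfect secrecy statement in [1, Remark 10].

The only property of $L$ that we used is that $L(v)$ is uniform on $V\setminus\{0\}$ for each $v\ne0$. All the bounds therefore also hold for multiplication by a uniform nonzero element of $\mathbb F_{q^{mn}}$, as in [1, Remark 12].

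## 5. Two points about the statement in [1]

Theorem 1 is the statement that the argument of [1] establishes. The printed wording admits two broader readings, and both are false.

**The summation range.** Definition 3 of [1] requires secrecy whenever

$$
m(\mu-\eta)<\sum_{i\le T+1,\ i\notin J}k_i.
$$

Just before their theorem, the authors identify this condition, for $\eta=k_{T+1}/m-\delta$, with $m\mu<h_J$. The identification is correct when the sum stops at $T$. As printed, the condition counts $k_{T+1}$ twice.

To see that the printed version fails, take $n=3$, $T=1$, $k_1=m$, $k_2=2m$, uniform $S$ and $\delta=0$. The printed condition allows $\mu=3$. An eavesdropper who sees all three packets recovers $S$ under any invertible precoder.

**Bounded margins.** The limit argument in [1] treats $k_J/m$ as a constant. Inequality (6) relaxes this to any margin tending to infinity, but a bounded positive margin does not suffice.

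Fix an integer $g\ge1$ and let $m>g$. Take $n=2$, $T=1$, $k_1=m-g$, $k_2=m+g$, uniform $S$, $\delta=0$ and $A=(1\ \ 0)$. The margin is $g$. The eavesdropper sees $L_1S_1+L_2S_2$, where $(L_1\ L_2)$ is uniform among the $m\times2m$ matrices of rank $m$. If $yL_2=0$ for some nonzero row vector $y$, then $yL_1\ne0$. She then learns the uniform symbol $yL_1S_1$, so the leakage is at least $\ln q$.

For an unrestricted uniform $m\times2m$ matrix, the block $L_2$ has dependent rows with probability

$$
1-\prod_{i=0}^{m-1}(1-q^{i-m-g})\ge q^{-g-1}.
$$

The whole matrix has dependent rows with probability at most $q^m\cdot q^{-2m}=q^{-m}$. After conditioning on full rank, the leakage is thus at least $\ln q$ with probability at least $q^{-g-1}-q^{-m}$, which does not tend to zero.
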